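\documentclass[reqno,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{{\mathbb{T}_\ell}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Second order expansion of the nonlocal perimeter]{A short proof of the
  second order expansion of the nonlocal perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Kn\"upfer and Shi identified the second order term, in the sense of
  $\Gamma$-convergence, in the approximation of the perimeter by nonlocal
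  perimeters. They also showed that sequences of bounded energy are compact and
  lose no perimeter in the limit. We give a short proof of their theorem. The
  $BV$ bound, the convergence of the perimeters and the liminf inequality all
  follow from one elementary inequality which compares two configurations. The
  proof uses neither autocorrelation functions nor the first order limit
  formula, and the kernels need not converge monotonically.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

By the work of Bourgain, Brezis and Mironescu \cite{BBM} and of D\'avila
\cite{Da}, the perimeter of a set is a limit of weighted averages of difference
quotients of its characteristic function. We are concerned with the error in
this approximation. Let $\T=\R^d/(\ell\Z)^d$ with $d\geq1$ and $\ell>0$, and let
\[
  X:=BV(\T;\{0,1\}),\qquad P(u):=\fint_\T|\nabla u| .
\]
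For $\eps\geq0$ let $K_\eps(z)=K_\eps(|z|)\geq0$ be measurable radial kernels on
$\R^d$, with $K_\eps(z)\min\{1,|z|^{-1}\}$ integrable if $\eps>0$. We set
\[
  M_\eps:=\omega_{d-1}\int_0^1K_\eps(r)\,r^{d-1}\,dr\qquad(\eps\geq0).
\]
For $\eps>0$ and $u\in X$ the error is measured by the energy
\begin{equation}\label{E-eps}
  \EE_\eps(u):=M_\eps P(u)-\int_{\R^d}K_\eps(z)\fint_\T
  \frac{|u(x+z)-u(x)|}{2|z|}\,dx\,dz ,
\end{equation}
and the limit energy is
\begin{equation}\label{E-0}
  \EE_0(u):=\frac12\int_{\R^d}K_0(z)\fint_\T
  \Big(\Big|\frac z{|z|}\cdot\nabla u\Big|\chi_{B_1}(z)
  -\frac{|u(x+z)-u(x)|}{|z|}\Big)\,dx\,dz .
\end{equation}
All energies are $+\infty$ on $L^1(\T)\setminus X$. Our assumptions on the
kernels are
\begin{gather}
  K_\eps\leq K_0\quad\text{in }B_1, \label{K1}\\
  \int_{|z|>\delta}\frac{K_0}{|z|}\,dz<\infty,\qquad
  \lim_{\eps\to0}\int_{|z|>\delta}\frac{|K_\eps-K_0|}{|z|}\,dz=0
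  \qquad\text{for all }\delta>0. \label{K2}
\end{gather}
Kn\"upfer and Shi \cite{KS} assume that $K_\eps\nearrow K_0$ and that
$K_0(r)\min\{r^{d-2},r^{d-1}\}$ is integrable on $(\delta,\infty)$ for all
$\delta>0$. This implies \eqref{K1} and, by dominated convergence, \eqref{K2}.
The basic examples are $r^{-q}\chi_{(\eps,\infty)}(r)$ with $q\geq d$, and the
fractional kernels $r^{-d+\eps}$ with $\eps<1$. The latter satisfy
\eqref{K1}--\eqref{K2} although they decrease to their limit for $r>1$.

\medskip

We prove the main theorem of \cite[Theorem 1.1]{KS} in the following form.

\begin{theorem}\label{thm}
  Assume \eqref{K1}--\eqref{K2}.
  \begin{enumerate}
  \item \emph{(Compactness)} Let $M_0=\infty$. If $\eps_n\to0$ and $u_n\in X$
    satisfy $\sup_n\EE_{\eps_n}(u_n)<\infty$, then there is $u\in X$ such that,
    along a subsequence,
    \[
      u_n\to u\quad\text{in }L^1(\T)\qquad\text{and}\qquad
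      \int_\T|\nabla u_n|\to\int_\T|\nabla u| .
    \]
  \item \emph{($\Gamma$-convergence)} Let $0<M_0\leq\infty$. Then $\EE_\eps$
    $\Gamma$-converges to $\EE_0$ in $L^1(\T)$ as $\eps\to0$.
  \end{enumerate}
\end{theorem}

The setting of \cite{KS} is $M_0=\infty$. The condition is displayed there as
$\int_0^\infty K_0(r)r^{d-1}dr=\infty$, with the divergence understood to take
place at the origin. Appendix \ref{sec-sharp} shows that it has to be read in
this way: the conditions on $M_0$ in (i) and (ii) are both necessary.

\medskip

The idea of the proof is that removing the interactions of range less than
$\delta$ lowers the energy, and that the remaining functional is a multiple of
the perimeter minus a Lipschitz function on $L^1(\T)$. This gives an inequality
between two arbitrary configurations (Proposition \ref{prp-comp}). Comparing
$u_n$ with the empty set bounds the perimeters. Comparing $u_n$ with its limit
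$u$ gives
\[
  \EE_0(u)+M_0\Big(\lim_{n\to\infty}P(u_n)-P(u)\Big)
  \leq\sup_n\EE_{\eps_n}(u_n).
\]
Both the liminf inequality and the convergence of the perimeters can be read off
from this.

\medskip

\textbf{Previous literature and related models.} In the whole space, the
$\Gamma$-limit was found by Muratov and Simon \cite{MS} for the dipolar kernel
in the plane, and by Cesaroni and Novaga \cite{CN} for the fractional perimeter.
The proof in \cite{CN} first shows coercivity and lower semicontinuity for a
fixed parameter. It then rewrites the energy by boundary integrals and uses
monotonicity in the parameter. Kubin, Pagliari and Tribuzio \cite{KPT} adapt
this scheme to Gagliardo seminorms, with an interpolation inequality in the
first step.

The closest work is \cite{KS}. There the energy is expressed through the
symmetrized autocorrelation function, whose slope at the origin is identified
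with the perimeter by a theorem of Galerne \cite{Ga}; see \cite{BKM,BBN} for
later uses of this method. Three arguments follow: a $BV$ estimate, the
convergence of the perimeters by Fatou's lemma on $(\delta,1)$, and the liminf
inequality, which uses that convergence together with Fatou's lemma again and
dominated convergence. Here the autocorrelation function and Galerne's theorem
are not needed, and one inequality replaces the three arguments. Limits are
taken under an integral sign only for a fixed configuration, and the liminf
inequality does not rely on the convergence of the perimeters.

The ingredients of our inequality are known. The sign of the integrand in $B_1$
and the cutoff at a radius $\delta$ are both used in
\cite[Proposition 3.1]{KS}, and the case $u=0$ of Proposition \ref{prp-comp} is
essentially the $BV$ estimate given there. Translation estimates are used to
obtain such a sign in \cite{GR,KPT}, and approximation from below by lower
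semicontinuous functionals is a standard device \cite[Chapter 5]{DM}. Our
contribution is to combine them into a single comparison of two configurations.
We do not revisit the results of \cite{KS} on minimizers.

\medskip

\textbf{Structure of paper.} Section \ref{sec-energy} contains the comparison
inequality and Section \ref{sec-proof} the proof of Theorem \ref{thm}. The
appendix is not needed for the proof.

\medskip

\textbf{Notation.} Functions on $\T$ are regarded as periodic functions on
$\R^d$. We write $\fint_\T=\ell^{-d}\int_\T$ and $\|w\|:=\fint_\T|w|\,dx$. The
unit ball of $\R^k$ has volume $\omega_k$, with $\omega_0=1$. For $u\in X$ we
have $\nabla u=\nu|\nabla u|$ with $|\nu|=1$, and $\int_\T|z\cdot\nabla u|$
stands for $\int_\T|z\cdot\nu|\,d|\nabla u|$. We use the basic compactness and
semicontinuity property of $BV$ functions \cite[Section 3.1]{AFP}: a sequence
$u_n\in X$ with $\sup_nP(u_n)<\infty$ has a subsequence which converges in
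$L^1(\T)$ to some $u\in X$, and along it $P(u)\leq\liminf_nP(u_n)$.

\section{Energy density and comparison inequality}\label{sec-energy}

\subsection{The energy density}

For $u\in X$ and $z\neq0$ let
\[
  g_u(z):=\frac12\fint_\T\Big(\Big|\frac z{|z|}\cdot\nabla u\Big|\chi_{B_1}(z)
  -\frac{|u(x+z)-u(x)|}{|z|}\Big)\,dx .
\]
For $\eps\geq0$ and $\delta\in(0,1)$ we define the truncated quantities
\begin{gather*}
  \EE_\eps^\delta(u):=\int_{|z|>\delta}K_\eps\,g_u\,dz,\qquad
  L_\eps^\delta:=\int_{|z|>\delta}\frac{K_\eps}{|z|}\,dz,\\
  M_\eps^\delta:=\omega_{d-1}\int_\delta^1K_\eps(r)\,r^{d-1}\,dr .
\end{gather*}
Since $u$ takes values in $\{0,1\}$, the definition of $g_u$ gives
\begin{equation}\label{g-bound}
  -1\leq2|z|\,g_u(z)\leq P(u)\chi_{B_1}(z).
\end{equation}
So each truncated quantity is the integral over $\{|z|>\delta\}$ of
$K_\eps/|z|$ against a bounded function which does not depend on $\eps$. By
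\eqref{K2} all three are finite, and for fixed $\delta$ and $u$
\begin{equation}\label{lim-eps}
  \EE_\eps^\delta(u)\to\EE_0^\delta(u),\qquad L_\eps^\delta\to L_0^\delta,\qquad
  M_\eps^\delta\to M_0^\delta\qquad\text{as }\eps\to0 .
\end{equation}

\begin{lemma}[Energy in terms of $g_u$]\label{lem}
  Let $u\in X$, $\eps\geq0$ and $\delta\in(0,1)$. Then $g_u\geq0$ in $B_1$, and
  \begin{align}
    \EE_\eps^\delta(u)&=M_\eps^\delta P(u)-\int_{|z|>\delta}K_\eps(z)\,
      \frac{\|u(\cdot+z)-u\|}{2|z|}\,dz, \label{rep-delta}\\
    \EE_\eps(u)&=\int_{\R^d}K_\eps\,g_u\,dz\ \in\ (-\infty,\infty]. \label{rep}
  \end{align}
\end{lemma}

\begin{proof}
  The sign of $g_u$ is the translation estimate
  \[
    \int_\T|u(x+z)-u(x)|\,dx\leq\int_\T|z\cdot\nabla u| .
  \]
  For smooth functions it follows from
  $u(x+z)-u(x)=\int_0^1z\cdot\nabla u(x+tz)\,dt$. It extends to $BV$ by
  mollification, which does not increase the right hand side.

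  For a unit vector $\nu$ we have
  $\int_{\mathbb S^{d-1}}|\theta\cdot\nu|\,d\theta=2\omega_{d-1}$, since each
  hemisphere projects onto the unit ball of $\nu^\perp$ with Jacobian
  $|\theta\cdot\nu|$. Polar coordinates and Fubini's theorem now give
  \eqref{rep-delta}. For $\eps>0$ the same computation with $\delta=0$ gives
  \eqref{rep}. For $\eps=0$, \eqref{rep} is the definition \eqref{E-0}; the
  integrand is nonnegative in $B_1$ and integrable outside.
\end{proof}

\subsection{Comparison of two configurations}

\begin{proposition}[Comparison inequality]\label{prp-comp}
  For all $u,v\in X$, $\eps\geq0$ and $\delta\in(0,1)$,
  \begin{equation}\label{comp}
    \EE_\eps(v)\ \geq\ \EE_\eps^\delta(u)
    +M_\eps^\delta\big(P(v)-P(u)\big)-L_\eps^\delta\,\|v-u\| .
  \end{equation}
\end{proposition}

\begin{proof}
  Since $g_v\geq0$ in $B_\delta$, we have $\EE_\eps(v)\geq\EE_\eps^\delta(v)$.
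  Now write \eqref{rep-delta} for $v$ and for $u$, subtract, and use
  $\|v(\cdot+z)-v\|\leq\|u(\cdot+z)-u\|+2\|v-u\|$.
\end{proof}

\section{Proof of the theorem}\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{thm}]
  \textit{Compactness.} Assume $M_0>0$. Let $\eps_n\to0$ and let
  $\EE_{\eps_n}(u_n)\leq E<\infty$ for all $n$. Choose $\delta$ with
  $M_0^\delta>0$. Comparing $v=u_n$ with $u=0$ in \eqref{comp} gives
  \[
    M_{\eps_n}^\delta P(u_n)\leq E+L_{\eps_n}^\delta ,
  \]
  so $P(u_n)$ is bounded by \eqref{lim-eps}. Along a subsequence we therefore
  have $u_n\to u\in X$ in $L^1(\T)$ and $P(u_n)\to p\geq P(u)$.

  Next we compare $v=u_n$ with this $u$, for an arbitrary $\delta\in(0,1)$.
  Letting $n\to\infty$ in \eqref{comp} and using \eqref{lim-eps}, we get
  \[
    \EE_0^\delta(u)+M_0^\delta\big(p-P(u)\big)\leq E .
  \]
  As $\delta\searrow0$, monotone convergence gives
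  $\EE_0^\delta(u)\nearrow\EE_0(u)>-\infty$ and $M_0^\delta\nearrow M_0$. Since
  $p\geq P(u)$, we conclude that
  \begin{equation}\label{concl}
    \EE_0(u)\leq E,\qquad\text{and}\qquad p=P(u)\ \text{ if }M_0=\infty .
  \end{equation}
  This proves (i).

  \medskip

  \textit{Liminf inequality.} Let $\eps_n\to0$ and $u_n\to u$ in $L^1(\T)$. If
  $E>\liminf_n\EE_{\eps_n}(u_n)$ is a real number, then
  $\EE_{\eps_n}(u_n)\leq E$ along a subsequence, and \eqref{concl} gives
  $\EE_0(u)\leq E$. Hence $\EE_0(u)\leq\liminf_n\EE_{\eps_n}(u_n)$.

  \medskip

  \textit{Limsup inequality.} We may assume $u\in X$ and take the constant
  sequence. In $B_1$ we have $K_\eps g_u\leq K_0g_u$ by \eqref{K1}. Using
  \eqref{g-bound} outside $B_1$, we obtain
  \[
    \EE_\eps(u)\leq\EE_0(u)+\int_{|z|>1}\frac{|K_\eps-K_0|}{2|z|}\,dz .
  \]
  The last integral tends to zero by \eqref{K2}. This proves (ii).
\end{proof}

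\begin{remark}[Modulus of continuity of the perimeter]
  Inequality \eqref{comp} also gives rates. For $K_0(r)=r^{-d}$ we have
  $M_0^\delta=\omega_{d-1}|\ln\delta|$, $L_0^\delta=d\omega_d/\delta$ and
  $\EE_0^\delta\geq-\frac12d\omega_d$. If $u,v\in X$ and $0<\|v-u\|<1$, the
  choice $\delta=\|v-u\|$ yields
  \[
    P(v)-P(u)\leq
    \frac{\EE_0(v)+\frac32d\omega_d}{\omega_{d-1}\,\big|\ln\|v-u\|\big|}.
  \]
  Thus the perimeter has a logarithmic modulus of continuity in $L^1(\T)$ on
  each sublevel set of $\EE_0$.
\end{remark}

\appendix

\section{Necessity of the conditions on $M_0$}\label{sec-sharp}

Assume \eqref{K1}--\eqref{K2} and $M_0<\infty$. By \eqref{E-eps} we then have
$\EE_\eps\leq M_0P$ on $X$. The slabs $u_\eps=\chi_{\{0<x_1<\eps\}}$ with
$\eps<\ell$ satisfy $P(u_\eps)=2/\ell$, so their energies are bounded above.
They converge to $0$ in $L^1(\T)$, and $P(0)=0$. Hence the conclusion of
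Theorem \ref{thm}(i) fails.

If $M_0=0$, then $\EE_\eps\leq0$ on $X$. Since $X$ is dense in
$L^1(\T;\{0,1\})$, the upper $\Gamma$-limit is nonpositive on this whole set,
while $\EE_0=+\infty$ on sets of infinite perimeter. Hence the conclusion of
Theorem \ref{thm}(ii) fails as well. An example is
$K_\eps(r)=K_0(r)=r^{-d}\chi_{(1,\infty)}(r)$, for which
$\int_0^\infty K_0(r)r^{d-1}dr$ diverges only at infinity.

\end{document}
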